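\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[headings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\FZ}{\mathcal{FZ}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\XC}{\mathcal{X}_{\mathcal{C}}}
\newcommand{\m}{\mathrm{(max)}}
\newcommand{\tf}{\tilde f}

\title{A short proof of the classification of loxodromics for the cyclic splitting complex}
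\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gupta and Wigglesworth proved that an outer automorphism of a free group is loxodromic on the cyclic splitting complex exactly when it has a $\cZ$-filling attracting lamination. We give a short proof of their theorem, based on the order in which a leaf of the lamination crosses the translates of one edge. The proof uses neither $\mathbb{R}$-trees nor the hyperbolicity of the complex. It also reproves Handel and Mosher's characterization of loxodromics for the free splitting complex.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Anosov mapping class has positive translation length on the curve complex. Masur and Minsky \cite{MM99} proved this by a nesting argument: if a curve is carried deep inside a train track, then every curve disjoint from it is also carried by the track. In this paper we give an argument of the same kind for $\Out(\F)$, where $\F$ is a free group of finite rank.

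Among the hyperbolic complexes on which $\Out(\F)$ acts are the free splitting complex $\FS$ \cite{HM13}, the cyclic splitting complex $\FZ$ \cite{Man14}, and the maximally-cyclic splitting complex $\FZ^{\max}$ \cite{Hor16}. We write $\FZ^{\m}$ for either of the last two. The dynamics of $\phi\in\Out(\F)$ on these complexes is governed by its finite set $\cL(\phi)$ of attracting laminations \cite{BFH00}. A lamination is \emph{filling} if no vertex group of a free splitting carries it, and \emph{$\cZ^{\m}$-filling} if no vertex group of a one-edge $\cZ^{\m}$-splitting carries it. Handel and Mosher \cite{HM19} showed that the loxodromics for $\FS$ are the automorphisms with a filling lamination. Our subject is the corresponding theorem for cyclic splittings.

\begin{theorem}[Gupta--Wigglesworth {\cite[Theorem 1.1]{GW19}}]\label{thm:main}
Let $\F$ have rank at least $3$ and let $\phi\in\Out(\F)$. Then $\phi$ is loxodromic on $\FZ^{\m}$ if and only if some lamination in $\cL(\phi)$ is $\cZ^{\m}$-filling. If some lamination in $\cL(\phi)$ is filling but not $\cZ^{\m}$-filling, then a positive power of $\phi$ fixes a vertex of $\FZ^{\m}$.
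\end{theorem}

Our proof treats all three complexes at once. It recovers the theorem of Handel and Mosher, and it excludes parabolics, as was also shown in \cite{HM19,GW19}.

\begin{cor}\label{cor:main}
An outer automorphism is loxodromic on $\FS$ if and only if it has a filling lamination. On each of $\FS$, $\FZ$ and $\FZ^{\max}$, every outer automorphism is loxodromic or has bounded orbits.
\end{cor}

The proof in \cite{GW19} constructs a folding path in the boundary of outer space and identifies its limit using north-south dynamics. It then shows that the limit tree is mixing and $\cZ^{\m}$-averse, and appeals to Horbez's description of the Gromov boundary of $\FZ^{\m}$ \cite{Hor16}. The converse rests on \cite{HM19} and on an adaptation of the JSJ construction of \cite{FP06}. For $\FS$ there is a second proof by Handel and Mosher \cite{HM25}, which uses filling paths and the hyperbolic geometry of fold paths. It gives uniform constants, which we do not obtain.

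We use none of these results. Apart from Bass--Serre theory and the connectedness of the complexes, our inputs are the basic properties of relative train track maps (Theorem~\ref{thm:rtt}) and the canonical JSJ tree (Theorem~\ref{thm:jsj}). The latter is needed only for laminations that are filling but not $\cZ^{\m}$-filling. The results of \cite{GW19} on centralizers are not considered here.

The argument runs as follows. In Section~\ref{sec:returns} we fix a generic leaf $\ell$ and an edge $e_0$ on it, and we order the set $R=\{g\in\F : ge_0\subset\ell\}$ by position along $\ell$. If the lamination is $\cZ^{\m}$-filling, then some \emph{finite} subset of $R$ is elliptic in no $\cZ^{\m}$-splitting. In Section~\ref{sec:nesting} we call a splitting \emph{aligned} if it has an edge whose $R$-translates lie along a line in the correct order. A few lines show that a fixed power of $\phi$ takes every neighbor of an aligned splitting to an aligned splitting, and positive translation length follows. Sections~\ref{sec:bounded} and~\ref{sec:periodic} give bounded orbits and a periodic vertex in the remaining cases, and the proof of Theorem~\ref{thm:main} closes Section~\ref{sec:periodic}. Section~\ref{sec:example} contains an example.

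Several ideas have precedents besides \cite{MM99}. The set $R$ is a version of the return words of symbolic dynamics \cite{Dur98}. Overlaps between translates of leaf segments define the transverse covering of \cite{GW19} and the overlap protoforests of \cite{HM25}. Our finite subset of $R$ plays the role of the filling tiles of \cite{HM25}, and the blow-up in Section~\ref{sec:bounded} is related to the expansions used there. Lemma~\ref{lem:finite} is a variant of Takahasi's chain condition \cite{Tak51}. The idea of finding the periodic vertex by JSJ theory is from \cite{GW19}.

\section{Preliminaries}

Throughout, $\F$ is free of rank $n\geq3$.

\subsection{Isometries of metric spaces}
The \emph{translation length} of an isometry $g$ is $\lim_{N\to\infty} d(x,g^Nx)/N$, which does not depend on $x$. The isometry is \emph{loxodromic} if this number is positive.

\subsection{The splitting complexes}
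An \emph{$\F$-tree} is a simplicial tree on which $\F$ acts without inversions. A subset of $\F$ is \emph{elliptic} if its elements fix a common vertex. If $\F$ is not elliptic, then there is a unique minimal invariant subtree, and it has finitely many orbits of edges. A \emph{splitting} is an $\F$-tree in which $\F$ is not elliptic and which equals its minimal subtree. It is a \emph{one-edge} splitting if it has one orbit of edges.

A \emph{collapse map} shrinks each edge of an invariant set of edges to a point. It takes geodesics to geodesics and the minimal subtree onto the minimal subtree. Two splittings are \emph{compatible} if some splitting collapses onto both. For $\Phi\in\Aut(\F)$, we write $S\Phi$ for the tree $S$ with $g\in\F$ acting as $\Phi(g)$.

Let $\cZ$ be the class of trivial or cyclic subgroups of $\F$, and $\cZ^{\max}$ the class of trivial or maximal cyclic subgroups. The letter $\cC$ will denote $\cZ$, $\cZ^{\max}$, or the class consisting of the trivial subgroup. A \emph{$\cC$-splitting} is a splitting with edge stabilizers in $\cC$; for the third class these are the free splittings.

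The complex $\XC$ has a vertex for each one-edge $\cC$-splitting, up to equivariant homeomorphism, and two distinct vertices are adjacent when they are compatible. Thus $\XC$ is $\FZ$, $\FZ^{\max}$ or $\FS$. We use the path metric $d$ on its $1$-skeleton, which is connected. The rule $S\mapsto S\Phi$ defines an isometric action of $\Out(\F)$. The inclusion of $\FS$ in $\XC$ does not increase distances.

A \emph{$\cC$-vertex group} is a vertex stabilizer of a one-edge $\cC$-splitting. Automorphisms of $\F$ permute the $\cC$-vertex groups. Each of them has rank at most $n+1$: it is a free group $A$, and by the Mayer--Vietoris sequence the kernel of $H_1(A)\to H_1(\F)$ is cyclic.

\subsection{Lines and laminations}
Let $T$ be the universal cover of a marked graph $G$. A nontrivial finitely generated subgroup $A\leq\F$ acts cocompactly on its minimal subtree $T_A\subset T$. It \emph{carries} a line of $G$ if some lift of the line lies in $T_A$, or equivalently has both ends in $\partial A$. The lines carried by $A$ form a closed set.

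Each $\Lambda\in\cL(\phi)$ is a set of lines, and it is the closure of any one of its \emph{generic leaves} \cite[\S3.1]{BFH00}. So $A$ carries one generic leaf if and only if it carries all leaves, and then we say that $A$ carries $\Lambda$. We call $\Lambda$ \emph{$\cC$-filling} if no $\cC$-vertex group carries it. For the trivial class this is the same as filling.

\subsection{Relative train track maps}
If $f$ is a map of graphs and $\sigma$ is a path, then $f_\#(\sigma)$ denotes $f(\sigma)$ tightened rel endpoints. The next statement collects what we need from \cite[Theorem 5.12, Lemma 5.8]{BH92} and \cite[\S2.5, \S3.1]{BFH00}.

\begin{theorem}\label{thm:rtt}
Let $\phi\in\Out(\F)$. Some power $\phi^p$, $p\geq1$, is represented by a homotopy equivalence $f\colon G\to G$ of a marked graph without valence one vertices, which takes vertices to vertices and preserves a filtration $\emptyset=G_0\subset\dots\subset G_N=G$ by subgraphs. Each stratum $H_r=\overline{G_r\setminus G_{r-1}}$ is of one of three types:
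\begin{itemize}
\item zero: $f(H_r)\subset G_{r-1}$;
\item NEG: for each edge $e$ of $H_r$, the path $f_\#(e)$ crosses exactly one edge of $H_r$, once;
\item EG: the transition matrix of $H_r$ is primitive, with Perron--Frobenius eigenvalue greater than $1$.
\end{itemize}
The EG strata are in bijection with $\cL(\phi)$. If $H_r$ corresponds to $\Lambda$, and $E$ is an edge of $H_r$, then the following hold.
\begin{enumerate}
\item Let $\sigma=f^j_\#(E)$, and let $e_1,\dots,e_s$ be the edges of $H_r$ that $\sigma$ crosses, in order. For all $k\geq 0$,
\[
f^k_\#(\sigma)=\mu_0\,f^k_\#(e_1)\,\mu_1\cdots f^k_\#(e_s)\,\mu_s
\]
without cancellation, where the $\mu_i$ are trivial paths or paths in $G_{r-1}$.
\item If $f_\#(E)=\alpha E\beta$, where $\alpha$ and $\beta$ both cross edges of $H_r$, then the resulting nested union of the paths $f^k_\#(E)$ is a generic leaf of $\Lambda$.
\item Generic leaves of $\Lambda$ are not periodic.
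\end{enumerate}
These properties persist when $f$ is replaced by an iterate.
\end{theorem}

\section{Returns along a generic leaf}\label{sec:returns}

In this section we translate the condition of being $\cC$-filling into conditions on subsets of $\F$. Fix $\Lambda\in\cL(\phi)$, a map $f$ as in Theorem~\ref{thm:rtt}, and an oriented edge $E$ in the stratum $H_r$ of $\Lambda$.

After passing to an iterate, we may assume that $f_\#(e)$ crosses every edge of $H_r$ for each edge $e$ of $H_r$, and that $f_\#(E)$ crosses $E$ three times in the same direction. Squaring if necessary, we may assume that this is the positive direction.

Let $T$ be the universal cover of $G$, and call the edges of $T$ lying over $H_r$ the \emph{$r$-edges}. Choose a lift $e_0$ of $E$. Choose the lift $\tf$ of $f$ for which the middle one of the three crossings lifts to $e_0\subset\tf_\#(e_0)$. There is a representative $\Phi\in\Aut(\F)$ of $\phi^p$ with $\tf(gx)=\Phi(g)\tf(x)$ for all $g\in\F$ and $x\in T$.

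The oriented paths $\tau_k=\tf^k_\#(e_0)$ are nested. Their union is an oriented line $\ell\subset T$, which lifts a generic leaf of $\Lambda$. Applying Theorem~\ref{thm:rtt}(1) to the paths $\tau_j$ gives the following.
\begin{itemize}
\item[$(*)$] Fix $k$, and let $e$ range over the $r$-edges of $\ell$, oriented along $\ell$. The paths $\tf^k_\#(e)$ are positively oriented subpaths of $\ell$. No two share an edge, and they occur in the same order as the edges $e$.
\end{itemize}

\begin{definition}
The \emph{return set} and the \emph{overlap set} of $\ell$ are
\begin{align*}
R&=\{g\in\F : ge_0\text{ is a positively oriented edge of }\ell\},\\
O&=\{g\in\F : \ell\cap g\ell\text{ contains an $r$-edge}\}.
\end{align*}
For $g,g'\in R$, write $g<g'$ if $ge_0$ comes before $g'e_0$ on $\ell$. Set
\[
R_k=\{g\in R: ge_0\subset\tau_k\},\qquad Q=\bigcup_{j\geq0}\Phi^{-j}(O).
\]
\end{definition}

Since $\F$ acts freely on $T$, the relation $<$ is a linear order. The sets $R_k$ are finite, contain $1$, and increase to $R$.

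\begin{lemma}\label{lem:basic}
With this notation:
\begin{enumerate}
\item If $u,u'\in R$ and $g,g'\in R_k$, then $\Phi^k(u)g\in R$. If $u<u'$, then $\Phi^k(u)g<\Phi^k(u')g'$.
\item Infinitely many elements of $R$ are greater than $1$. Every finitely generated subgroup containing $R$ carries $\Lambda$, and so is not cyclic.
\item We have $R\subset O\subset Q$ and $\Phi(O)\subset O$. Hence the union defining $Q$ is increasing and $\Phi(Q)=Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edge $\Phi^k(u)ge_0$ is a positively oriented edge of $\Phi^k(u)\tau_k=\tf^k_\#(ue_0)$, so (1) follows from $(*)$.

By the choice of $\tf$ there are elements $a<1<b$ of $R$. By $(*)$, the edges $\Phi^k(a)e_0$ and $\Phi^k(b)e_0$ of $\ell$ lie before and after $\tau_k$. So the $R$-translates of $e_0$ accumulate on both ends of $\ell$, and these ends lie in $\partial A$ for every finitely generated $A\supset R$. Such an $A$ is not cyclic because $\ell$ is not periodic. This proves (2).

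If $g\in R$, then $ge_0\subset\ell\cap g\ell$, so $g\in O$. If $e$ is an $r$-edge of $\ell\cap g\ell$, then $(*)$, applied to $e$ and $g^{-1}e$, gives $\tf_\#(e)\subset\ell\cap\Phi(g)\ell$. So $\Phi(g)\in O$, and (3) follows.
\end{proof}

The set $R$ need not generate a finitely generated group. The next lemma lets us pass to finite subsets.

\begin{lemma}\label{lem:finite}
If every finite subset of $X\subset\F$ lies in a $\cC$-vertex group, then so does $X$.
\end{lemma}

\begin{proof}
Exhaust $X$ by an increasing sequence of finite sets $X_i$, and choose $\cC$-vertex groups $A_i\supset X_i$. Pass to a subsequence so that each element of $\F$ lies either in all but finitely many $A_i$ or in only finitely many. The elements of the first kind form a subgroup $A\supset X$.

Let $K\subset T$ be a finite subtree. Only finitely many $g\in\F$ satisfy $gK\cap K\neq\emptyset$, and for large $i$ each of them lies in $A$ if and only if it lies in $A_i$. So the image of $K$ in $T/A$ is isomorphic to a connected subgraph of $T/A_i$, and has rank at most $n+1$. These images exhaust $T/A$, so $A$ is finitely generated. For large $i$, the group $A_i$ contains a generating set of $A$, and hence contains $X$.
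\end{proof}

\begin{proposition}\label{prop:criterion}
The following are equivalent:
\begin{enumerate}
\item $\Lambda$ is not $\cC$-filling;
\item $Q$ lies in a $\cC$-vertex group;
\item for every $k$, the set $R_k$ lies in a $\cC$-vertex group.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $R_k\subset Q$, (2) implies (3). Lemmas~\ref{lem:finite} and~\ref{lem:basic}(2) show that (3) implies (1). Assume (1), and choose a $\cC$-vertex group $A$ with $\ell\subset T_A$.

First we claim that $\ell\subset gT_A$ only if $g\in A$. The group $C=A\cap gAg^{-1}$ acts cocompactly on $T_A\cap gT_A$. Indeed, since $\F$ acts freely, two edges in the same $A$-orbit and in the same $gAg^{-1}$-orbit are in the same $C$-orbit. If $g\notin A$, then $C$ fixes two distinct vertices of a $\cC$-splitting, so it is trivial or cyclic. Any line in $T_A\cap gT_A$ is then the axis of $C$. As $\ell$ is not periodic, the claim follows.

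Because $T_A/A$ is finite, only finitely many cosets $gA$ satisfy $e_0\subset gT_A$. For each of them other than $A$, the claim shows that $gT_A$ fails to contain some $\tau_k$. So there is a $k$ such that, for all $g\in\F$,
\begin{equation}\label{eq:unique}
\tau_k\subset gT_A\quad\Longrightarrow\quad g\in A.
\end{equation}

Now let $g\in O$, and let $e$ be an $r$-edge of $\ell\cap g\ell$. The path $\tf_\#(e)\subset\ell\cap\Phi(g)\ell$ crosses a translate of $e_0$, in some direction. By $(*)$, there is then a translate $h\tau_k$ with
\[
h\tau_k\subset\ell\cap\Phi^{k+1}(g)\ell\subset T_A\cap\Phi^{k+1}(g)T_A.
\]
By \eqref{eq:unique}, both $h^{-1}$ and $h^{-1}\Phi^{k+1}(g)$ lie in $A$. Thus $\Phi^{k+1}(O)\subset A$.

Every finite subset of $Q$ lies in some $\Phi^{-j}(O)$, and hence in the $\cC$-vertex group $\Phi^{-j-k-1}(A)$. Lemma~\ref{lem:finite} now gives (2).
\end{proof}

\section{Filling laminations and nesting}\label{sec:nesting}

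We keep the notation of Section~\ref{sec:returns}. For distinct oriented edges $e,e'$ of an $\F$-tree, write $e\prec e'$ if some geodesic edge path begins with $e$ and ends with $e'$. This is an $\F$-invariant strict partial order. If $e\preceq e'\preceq e''$, then $e'$ lies on the geodesic from $e$ to $e''$. For edges that survive a collapse, the relation holds before the collapse if and only if it holds after.

\begin{definition}
A splitting is \emph{aligned} if it has an oriented edge $e$ such that $ue\prec u'e$ for all $u<u'$ in $R$. We say that $e$ \emph{aligns} the splitting.
\end{definition}

The edge $e_0$ aligns $T$. It therefore also aligns the one-edge free splitting $S_0$ obtained by collapsing all edges of $T$ outside the orbit of $e_0$.

\begin{lemma}[Nesting]\label{lem:nesting}
Let $S$ and $S'$ be compatible splittings. If $S$ is aligned and $R_k$ is not elliptic in $S'$, then $S'\Phi^k$ is aligned.
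\end{lemma}

\begin{proof}
Let $\hat S$ collapse onto both $S$ and $S'$. An edge that aligns $S$ lifts to an edge $e$ that aligns $\hat S$. Let $a=\min R_k$ and $b=\max R_k$, and let $\sigma\subset\hat S$ be the geodesic that begins with $ae$ and ends with $be$. It contains $ge$ for every $g\in R_k$, including $e$ itself.

If $\sigma$ collapsed to a vertex of $S'$, then every $g\in R_k$ would fix that vertex. So some edge $e'$ with $ae\preceq e'\preceq be$ survives in $S'$. For $u<u'$ in $R$, Lemma~\ref{lem:basic}(1) gives $\Phi^k(u)b<\Phi^k(u')a$ in $R$, and therefore
\[
\Phi^k(u)e'\ \preceq\ \Phi^k(u)be\ \prec\ \Phi^k(u')ae\ \preceq\ \Phi^k(u')e'.
\]
Thus the image of $e'$ aligns $S'\Phi^k$.
\end{proof}

\begin{lemma}\label{lem:unaligned}
For large $j$, the splitting $S_0\Phi^{-j}$ is not aligned.
\end{lemma}

\begin{proof}
Suppose that $e$ aligns a splitting, and let $g\in R$ with $g>1$. Since $e\prec ge$, the element $g$ is hyperbolic and its axis contains the geodesic from $e$ to $ge$. So its translation length is at least the number of $u\in R$ with $1<u\leq g$.

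Fix $b>1$ in $R$. By Lemma~\ref{lem:basic}(1), $\Phi^j(b)$ is greater than every element of $R_j$. Its translation length in any aligned splitting is therefore at least $\#\{u\in R_j:u>1\}$, which tends to infinity with $j$. But its translation length in $S_0\Phi^{-j}$ is that of $b$ in $S_0$.
\end{proof}

\begin{proposition}\label{prop:lox}
If $\Lambda$ is $\cC$-filling, then $\phi$ is loxodromic on $\XC$. More precisely, there is a $k\geq1$ such that $R_k$ lies in no $\cC$-vertex group, and for any such $k$ the translation length of $\phi$ is at least $1/(pk)$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:criterion} provides $k$. We show by induction on $s$ that if $S$ is a vertex of $\XC$ with $d(S_0,S)\leq s$, then $S\Phi^{ks}$ is aligned. For $s=0$ this says that $S_0$ is aligned. For $s>0$, choose a vertex $S''$ equal or adjacent to $S$ with $d(S_0,S'')\leq s-1$. Then apply Lemma~\ref{lem:nesting} to $S''\Phi^{k(s-1)}$ and $S\Phi^{k(s-1)}$.

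Choose $j$ as in Lemma~\ref{lem:unaligned}. Taking $S=S_0\Phi^{-j-ks}$, we conclude that
\[
d(S_0,S_0\Phi^{-j-ks})>s\qquad\text{for all }s\geq0.
\]
So $\phi^p$ has translation length at least $1/k$.
\end{proof}

\section{Automorphisms without a filling lamination}\label{sec:bounded}

The following proposition is due to Handel and Mosher \cite{HM19}. We give a direct proof using Proposition~\ref{prop:criterion}.

\begin{proposition}\label{prop:bounded}
If no lamination in $\cL(\phi)$ is filling, then $\phi$ has bounded orbits on $\FS$, and hence on $\FZ^{\m}$.
\end{proposition}

We first record a counting argument.

\begin{lemma}\label{lem:stable}
Let $U_0\to U_1\to\cdots$ be equivariant maps of $\F$-trees, each taking edges to edges. Suppose that every $U_k$ has trivial edge stabilizers and that $\F$ is elliptic in none of them. Then the minimal subtrees $M_k\subset U_k$ are equivariantly isomorphic for all large $k$.
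\end{lemma}

\begin{proof}
The image of $M_k$ is an invariant subtree, so it contains $M_{k+1}$. The number of edge orbits of $M_k$ is therefore non-increasing, and so eventually constant. From then on, $M_k$ maps onto $M_{k+1}$ by a map that is bijective on edge orbits. Since edge stabilizers are trivial, this map is injective on edges. It is thus a surjective immersion of trees, and hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Take $f\colon G\to G$ as in Theorem~\ref{thm:rtt}, and let $H_r$ be the top stratum. It is not a zero stratum, because a homotopy equivalence of a graph without valence one vertices is surjective. If $H_r$ is EG, use the notation of Section~\ref{sec:returns} for its lamination. If it is NEG, let $\tf$ be any lift of $f$ to the universal cover $T$, and let $\Phi$ be the associated automorphism.

Let $W$ be the free splitting obtained from $T$ by collapsing all edges that do not lie over $H_r$. Since $G_{r-1}$ is invariant, $\tf$ induces a map on the vertices of $W$. Extend it to $h\colon W\to W$ by sending each edge $e$ linearly onto the image of $\tf_\#(e)$. Writing $W_k=W\Phi^k$, we may regard $h$ as an equivariant map $W_k\to W_{k+1}$ for each $k\geq0$.

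If $H_r$ is NEG, then $h$ takes edges to edges. By Lemma~\ref{lem:stable}, $\Phi$ fixes $W$. It then permutes the finitely many one-edge collapses of $W$, and we are done.

Suppose that $H_r$ is EG. Its lamination is not filling, so by Proposition~\ref{prop:criterion} the set $Q$ fixes a vertex $x$ of a free splitting $U$. We label the edges of $W_k$, which are the $r$-edges of $T$, by vertices of $U$. Every $r$-edge $e$ lies on some translate $g\ell$, and we set
\[
c_k(e)=\Phi^{-k}(g)\,x.
\]
If $e$ also lies on $g'\ell$, then $g^{-1}g'\in O$, so $\Phi^{-k}(g^{-1}g')\in Q$ fixes $x$. Thus $c_k$ is well defined. It is equivariant for the action on $W_k$. By $(*)$ we have $\tf_\#(e)\subset\Phi(g)\ell$, so
\begin{equation}\label{eq:labels}
c_{k+1}(e')=c_k(e)\qquad\text{for every edge $e'$ of $h(e)$.}
\end{equation}

Let $Y_k\subset W_k\times U$ be the union of the \emph{vertical} trees $\{v\}\times U$, over the vertices $v$ of $W_k$, and the \emph{horizontal} edges $e\times\{c_k(e)\}$, over the edges $e$ of $W_k$. Under the diagonal action, $Y_k$ is an $\F$-tree with trivial edge stabilizers. Collapsing its vertical edges gives $W_k$. Let $U_k$ be the tree obtained by collapsing its horizontal edges instead. It maps equivariantly to $U$, so $\F$ is not elliptic in $U_k$.

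By \eqref{eq:labels}, the map $h\times\mathrm{id}$ sends $Y_k$ into $Y_{k+1}$. It takes vertical edges to vertical edges, and horizontal edges to horizontal paths. So it induces an equivariant map $U_k\to U_{k+1}$ taking edges to edges. By Lemma~\ref{lem:stable}, the minimal subtree of $U_k$ is one fixed free splitting $M$ for all large $k$.

For such $k$, the minimal subtree of $Y_k$ collapses onto both $W\Phi^k$ and $M$. If $W'$ and $M'$ are one-edge collapses of $W$ and $M$, it follows that $d(W'\Phi^k,M')\leq1$ in $\FS$ for all large $k$. The forward $\Phi$-orbit of $W'$ is thus bounded. Since $\phi$ acts by isometries, all its orbits are bounded.
\end{proof}

\section{Filling laminations that are not $\cZ^{\m}$-filling}\label{sec:periodic}

It remains to find a periodic vertex. We use the canonical JSJ tree of Guirardel and Levitt, in the special case of a free group and cyclic edge groups. See \cite{GL11} for trees of cylinders.

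\begin{theorem}[{\cite[Theorem 9.18]{GL17}}]\label{thm:jsj}
Let $P\leq\F$ be a subgroup, not necessarily finitely generated, that is elliptic in no free splitting. There is a minimal $\F$-tree $J$, possibly a point, which has infinite cyclic edge stabilizers, in which $P$ is elliptic, and which has the following properties.
\begin{enumerate}
\item If $\Phi\in\Aut(\F)$ preserves $P$, then $J\Phi$ is equivariantly isomorphic to $J$.
\item $J$ is its own tree of cylinders. In particular, every edge has an endpoint whose stabilizer is a maximal cyclic subgroup of $\F$.
\item Every non-cyclic vertex stabilizer is rigid or quadratically hanging. A rigid one is elliptic in every $\cZ$-splitting in which $P$ is elliptic. A quadratically hanging one is a surface group that meets $P$ inside a boundary subgroup, and so in a trivial or cyclic group.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:periodic}
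Let $\cC$ be $\cZ$ or $\cZ^{\max}$. If some $\Lambda\in\cL(\phi)$ is filling but not $\cC$-filling, then a positive power of $\phi$ fixes a vertex of $\XC$.
\end{proposition}

\begin{proof}
Use the notation of Section~\ref{sec:returns} for $\Lambda$. By Proposition~\ref{prop:criterion}, some $\cC$-vertex group contains $Q$. Let $P$ be the intersection of all those that do. Then $P\neq\F$, and $\Phi(P)=P$ because $\Phi(Q)=Q$. By Lemma~\ref{lem:basic}, $P$ is not cyclic. Since $\Lambda$ is filling, Proposition~\ref{prop:criterion} for the trivial class shows that $P$ is elliptic in no free splitting. Let $J$ be the tree given by Theorem~\ref{thm:jsj}, and let $v$ be a vertex fixed by $P$.

We claim that $\Stab(v)=P$. As $P$ is not cyclic, $\Stab(v)$ is rigid. Let $A\supset Q$ be the stabilizer of a vertex $w$ of a one-edge $\cC$-splitting. Then $P$ fixes $w$, and it fixes no other vertex because it is not cyclic. The larger group $\Stab(v)$ is elliptic in this splitting, so it too fixes $w$. Thus $\Stab(v)\leq A$ for every such $A$, which proves the claim.

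In particular $J$ is not a point. Choose an edge $e$ at $v$. Its other endpoint has a maximal cyclic stabilizer $C$, and $\Stab(e)=P\cap C$ is nontrivial.

We check that $\Stab(e)\in\cC$. There is nothing to prove if $\cC=\cZ$. Vertex stabilizers of a $\cZ^{\max}$-splitting are closed under taking roots. Indeed, if $g^s\neq1$ fixes a vertex $w$, then $g$ fixes some vertex $w'$. Each edge between $w$ and $w'$ is fixed by $g^s$, and hence by $g$, so $g$ fixes $w$. Thus for $\cC=\cZ^{\max}$ the group $P$ is closed under taking roots, and $\Stab(e)=C$.

Collapsing all edges of $J$ outside the orbit of $e$ therefore gives a vertex of $\XC$. Since $\Phi$ fixes $J$, it permutes the finitely many one-edge collapses of $J$. So a power of $\Phi$ fixes this vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Let $\cC$ be any of the three classes. If $\phi$ has a $\cC$-filling lamination, then it is loxodromic on $\XC$ by Proposition~\ref{prop:lox}. If it has a filling lamination that is not $\cC$-filling, then $\cC$ is $\cZ$ or $\cZ^{\max}$, and a power of $\phi$ fixes a vertex by Proposition~\ref{prop:periodic}. If it has no filling lamination, then its orbits are bounded by Proposition~\ref{prop:bounded}. These cases are exhaustive, and in the last two $\phi$ has bounded orbits and so is not loxodromic.
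\end{proof}

\section{An example}\label{sec:example}

The hypothesis of Proposition~\ref{prop:lox} can sometimes be checked by hand.

\begin{example}
Let $\phi\in\Out(F_4)$ be represented on the rose by
\[
f(a)=ab,\qquad f(b)=bcab,\qquad f(c)=d,\qquad f(d)=cd.
\]
In \cite[Example 6.3]{GW19} this automorphism is shown to be loxodromic on $\FZ$ using the indecomposability of its stable tree. The map $f$ is a relative train track map with top stratum $\{a,b\}$, and $f^2$ satisfies the assumptions of Section~\ref{sec:returns} with $E=b$. So we take $p=2$, and we let $e_0$ be the edge from $1$ to $b$ in the Cayley tree.

The path $\tau_2$ reads the word $f^4(b)$, which begins with
\[
(bca)(bda)(b)(bca)(bcda)\,b.
\]
Each word in parentheses is $u^{-1}u'$ for consecutive elements $u<u'$ of $R_2$. The words $b$, $bca$, $bda$ and $bcda$ generate $F_4$, so $R_2$ is elliptic in no splitting. Hence $\phi$ has translation length at least $1/4$ on each of $\FS$, $\FZ$ and $\FZ^{\max}$.
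\end{example}

\end{document}
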